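\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\medskip\noindent\textit{Proof:}\ }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of Fisher's renormalization flow]{Convergence of Fisher's functional renormalization flow and the crossover from short to long range disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

We study the one-loop functional renormalization group equation for an elastic interface in a random potential. We prove that, up to scaling, it has exactly one positive short range fixed point, and that the flow converges to it from an explicit class of covariances which contains the Gaussian. The initial covariance need not be close to the fixed point. For covariances of the same shape with a tail $|u|^{-\beta}$, we prove convergence with roughness exponent $\varepsilon/(4+\min(\beta,\gamma))$, where $\varepsilon/(4+\gamma)$ is Fisher's exponent, and we find a logarithmic correction at $\beta=\gamma$. For interfaces with these covariances, this establishes the crossover predicted by Balents and Fisher.

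\section{Introduction}

In \cite{Fisher}, D.~S.~Fisher proposed a renormalization group for an elastic interface of dimension $d=4-\varepsilon$ in a random potential. The object being renormalized is a function: the covariance of the potential at two heights a distance $u$ apart. To one-loop order, he found that at length scale $e^\ell$ it satisfies
\begin{equation}\label{eq:fisher}
\partial_\ell\tilde R=(\varepsilon-4\zeta)\tilde R+\zeta u\tilde R'+\tfrac12(\tilde R'')^2-\tilde R''(0)\tilde R''.
\end{equation}
Primes denote derivatives in $u$. The roughness exponent $\zeta$ has to be chosen so that $\tilde R$ has a non-trivial limit. If we write $\tilde R(u,\ell)=e^{(\varepsilon-4\zeta)\ell}R(e^{\zeta\ell}u,t)$ with $t=(e^{\varepsilon\ell}-1)/\varepsilon$, both parameters disappear:
\begin{equation}\label{eq:flow}
\partial_tR=\tfrac12(R'')^2+D(t)R'',\qquad D(t)=-R''(0,t),\qquad R(\cdot,0)=R_0 .
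\end{equation}
We shall write $\Delta=-R''$ for the covariance of the force. In this approximation the width of the interface is
\[
\xi(t)=\Big(\int_0^tD(s)\,ds\Big)^{1/2}.
\]

Fisher's picture of the flow is the following. The function $\Delta$ develops a cusp at the origin in finite time. If $R_0$ decays quickly, which is the random bond case, the flow then approaches a universal fixed point. The exponent of this fixed point does not follow from dimensional analysis. It is found by numerical shooting, which gives $\zeta=0.20829804\,\varepsilon$ \cite{LWC}. The fixed point function has been compared with simulated ground states in \cite{MLW}, and the exponent is the source of the predicted height $(\log L)^{0.2083\ldots}$ of four dimensional minimal surfaces in a random environment (see \cite{DEHP}). We refer to \cite{Wiese} for a review.

Balents and Fisher \cite{BF} considered the effect of a tail $R_0(u)\approx|u|^{-\beta}$. By linearizing around the fixed points, they argued that the tail is irrelevant when $\beta$ is above a threshold. Below the threshold, the flow should instead approach a long range fixed point with $\zeta=\varepsilon/(4+\beta)$. They also expected the long range fixed points to merge with the short range one at the threshold.

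In the literature we know of, these statements rest on numerical integration and on local stability analysis (see also \cite{LW,BTT}). The equation has been studied rigorously under another name. The function $\Delta$ solves $\partial_t\Delta=-\frac12\partial_u^2(\Delta(0)-\Delta)^2$, which is the Markovian random coupling model \cite{FLB} for Burgers turbulence. Bardos, Penel, Frisch and Sulem \cite{BPFS} proved that it has global weak solutions, that smoothness is lost in finite time, and that a viscous term prevents this. Our concern is the behavior as $t\to\infty$.

We shall make two assumptions on the initial covariance. Let $\Delta_0=-R_0''$.
\begin{itemize}
\item[(A1)] $R_0$ is smooth, even and positive definite, and tends to zero at infinity.
\item[(A2)] There is a $u_0>0$ such that $\Delta_0'<0$ on $(0,u_0)$, $\Delta_0'>0$ on $(u_0,\infty)$ and $\Delta_0''(u_0)>0$. The function $\log(\Delta_0-\Delta_0(u_0))$ is concave on $[0,u_0)$.
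\end{itemize}
They hold for $e^{-u^2/2}$ and for $(1+u^2)^{-\beta/2}$ with any $\beta>0$ (Remark 2.6). To continue the solution past the cusp, we add a temperature term $TR''$ to the right side of \eqref{eq:flow} and let $T\to0$. By \emph{the flow} we mean any locally uniform limit along a sequence $T\to0$. Such limits exist, and our results hold for each of them.

After a normalization, the fixed points of \eqref{eq:fisher} with $\zeta=\varepsilon/(4+b)$ are the even solutions of
\begin{equation}\label{eq:profile}
\Phi''+\tfrac12(\Phi'')^2+\tfrac12y\Phi'+\tfrac b2\Phi=0,\qquad \Phi''\geq\Phi''(0)=-1 .
\end{equation}
We shall show that there is a number $\gamma\in(0,1)$ such that \eqref{eq:profile} has a positive solution $\Phi_b$ if and only if $0<b\le\gamma$, and that this solution is unique (Theorem 3.4). It decays like $y^{-b}$ when $b<\gamma$ and at a Gaussian rate when $b=\gamma$. The numerical value quoted above corresponds to $\gamma\approx0.8008$. We make no use of it.

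Our main result (Theorems 5.4 and 6.2) covers three cases:
\begin{itemize}
\item[(L)] $R_0(u)\sim Au^{-\beta}$ as $u\to\infty$, with $A>0$ and $0<\beta<\gamma$,
\item[(M)] $R_0(u)\sim Au^{-\gamma}$ as $u\to\infty$, with $A>0$,
\item[(S)] $\int_0^\infty u^{\gamma-1}R_0(u)\,du<\infty$.
\end{itemize}
Put $b=\beta$ in case (L) and $b=\gamma$ in the other two. Then, as $t\to\infty$,
\begin{equation}\label{eq:main}
\frac{t}{\xi(t)^4}\,R(\xi(t)y,t)\longrightarrow\frac{2}{4+b}\,\Phi_b(y)
\end{equation}
uniformly on $\R$, together with two derivatives in $y$. The width satisfies
\begin{equation}\label{eq:width}
\begin{cases}
\xi(t)\sim C\,t^{1/(4+\beta)}&\text{in case (L)},\\
\xi(t)\asymp(t\log t)^{1/(4+\gamma)}&\text{in case (M)},\\
\xi(t)\sim C\,t^{1/(4+\gamma)}&\text{in case (S)},
\end{cases}
\end{equation}
with $C\in(0,\infty)$. Here $\asymp$ means that the ratio stays between two positive constants. In cases (L) and (S), with $\varepsilon>0$ and $\zeta=\varepsilon/(4+b)$, it follows that the solution of \eqref{eq:fisher} converges to the fixed point $2\zeta\lambda^4\Phi_b(\cdot/\lambda)$ for some $\lambda>0$. The three cases come from one estimate, which needs no assumption on the tail (Theorem 4.3):
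\begin{equation}\label{eq:twosided}
R(0,t)\asymp\xi(t)^{-\gamma}\int_0^{\xi(t)}u^{\gamma-1}R_0(u)\,du .
\end{equation}

The main difficulty is that the coefficient $D(t)$ depends on the solution, so that two solutions obey no ordinary comparison principle. We shall use $\tau=\xi^2$ as time. In this time the equation is convex and homogeneous of degree one. Its linearization still does not preserve positivity. However, it preserves a different cone if the slope of $\Delta$ is bounded from below in terms of the slope at the cusp. Assumption (A2) is propagated by the flow and implies this bound. This gives a comparison principle for the values at the origin, which is our main tool. Convexity also gives a monotone quantity, which identifies the limits.

Several ingredients are classical. Propagating a shape by counting sign changes goes back to Kolmogorov, Petrovsky and Piskunov \cite{KPP}, and \eqref{eq:width} resembles the way in which the position of a front depends on the initial tail in Bramson's work \cite{Bramson}. Our bound on $\Delta''$ is of Aronson--B\'enilan type \cite{AB}. Rescaling a solution and classifying its limits is a standard method for degenerate diffusions (see \cite{Vazquez}).

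\section{Tools: a preserved shape and a comparison principle}

In this section we construct the flow, show that it keeps the shape in (A2), and prove the comparison principle. Note first that $\Delta_0$ changes sign exactly once on $(0,\infty)$. Since $R_0'$ vanishes at $0$ and at infinity, $R_0$ is positive and decreasing on $[0,\infty)$.

The first lemma is of the same kind as the regularity results in \cite{BPFS}. We include the short proof.

\head{Lemma 2.1} For $T\in(0,1]$, the equation $\partial_tR=\frac12(R'')^2+(D+T)R''$ has a smooth even solution with initial data $R_0$. It satisfies $|\Delta|\le D\le D(0)$, and it is bounded with all its derivatives on bounded time intervals.

\pf The equation for $\Delta$ is
\begin{equation}\label{eq:visc}
\partial_t\Delta=(P\Delta')',\qquad P=D+T-\Delta .
\end{equation}
By (A1), $\Delta_0$ is the Fourier transform of a finite even measure $E_0\ge0$ with all moments finite. For $K>0$, consider the ordinary differential equation
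\[
\partial_tE=\mathbf 1_{|k|\le K}\,k^2\big(\tfrac12E*E-(E(\R)+T)E\big),\qquad E(0)=\mathbf 1_{|k|\le K}E_0,
\]
in the space of finite even measures. Duhamel's formula shows that $E\ge0$. The moments $M_{2n}=\int k^{2n}dE$ satisfy $\partial_tM_0\le-TM_2$ and
\[
\partial_tM_{2n}\le\frac12\sum_{j=1}^n\binom{2n+2}{2j}M_{2j}M_{2n+2-2j}\qquad(n\geq1).
\]
So the solution is global and $\int_0^\infty M_2\,dt\le D(0)/T$. As $\partial_tM_2\le3M_2^2$, Gronwall's lemma bounds $M_2$. For $n\ge2$ the inequality is linear in $M_{2n}$. By induction all moments are bounded on bounded time intervals, uniformly in $K$. Along a sequence $K\to\infty$ the Fourier transforms therefore converge to a smooth positive definite solution of \eqref{eq:visc}. We set $R=R_0+\int_0^t(\frac12\Delta^2-(D+T)\Delta)\,ds$.\fin

\head{Lemma 2.2} For such a solution, $\Delta(\cdot,t)$ satisfies (A2) for every $t$. Moreover $|\Delta'|\le\sup|\Delta_0'|$ and $\Delta''\le1/(3t)$. With $\tau=\int_0^t(D+T)\,ds$, we have for $u\geq 0$
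\begin{equation}\label{eq:apriori}
(e^{\tau\partial_u^2}R_0)(u)\le R(u,t)\le R_0(u/2)+R_0(0)e^{2\tau-u/2}.
\end{equation}

\pf We have $\partial_\tau R\ge R''$, which gives the lower bound in \eqref{eq:apriori}. We also have $\partial_\tau R=(1-\frac{\Delta}{2(D+T)})R''$, where the coefficient lies in $[\frac12,\frac32]$. Hence $R\le R_0(M)+R_0(0)e^{2\tau+M-u}$ for each $M\geq0$, and we take $M=u/2$. It follows that $R$ is positive and tends to zero at infinity. So $\Delta$ has a positive maximum at the origin, takes negative values, and tends to zero.

The functions $v=\Delta'$ and $q=\Delta''$ satisfy
\[
\partial_tv=Pv''-3vv',\qquad \partial_tq=Pq''-4vq'-3q^2 .
\]
The bounds on $v$ and $q$ follow from the maximum principle.

We now use Sturm's theorem \cite{Angenent} (see \cite{DGM} for this form). It concerns a nonzero bounded solution on $\R$ of a linear, uniformly parabolic equation whose coefficients are smooth and bounded with bounded derivatives. The number of sign changes is nonincreasing in time. If it is finite, it drops strictly across any positive time at which the solution has a multiple zero. Our $v$ has three sign changes at $t=0$, and by the first paragraph it has at least three at every time. So $v(\cdot,t)$ has exactly one positive zero $u_0(t)$, and this zero is simple. By the implicit function theorem, $u_0(t)$ is smooth for $t\ge0$.

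Let $V=\Delta-\Delta(u_0(t),t)$ and let $F=\log V$ on $|u|<u_0(t)$. Then $P=B(t)-V$ for some function $B$, and $\partial_tV=(PV')'-k$ with $k(t)=(P\Delta'')(u_0(t),t)>0$. With $J=F''$, this reads
\[
\partial_tF=B\,(J+F'^2)-V(J+2F'^2)-k/V .
\]
Differentiating twice, we find
\[
\partial_tJ=PJ''+a_1J'+a_0J-2VF'^4-kF'^2/V,
\]
where $a_0$ and $a_1$ are continuous on $\{|u|<u_0(t)\}$. The last two terms are nonpositive. As $V$ has a nondegenerate double zero at $\pm u_0(t)$, we have $J\to-\infty$ there, uniformly on bounded time intervals. Since $J\le0$ initially, the maximum principle gives $J\le0$.\fin

From now on $T=0$ and we use $\tau=\int_0^tD\,ds$ as time. A dot denotes a derivative in $\tau$. We write
\[
Z=R(0,\tau),\qquad f=-R',\qquad c=\Delta/D,\qquad m=-\inf_uc .
\]
Equation \eqref{eq:flow} becomes
\begin{equation}\label{eq:tau}
\partial_\tau R=R''+\frac{(R'')^2}{2D}=\Big(1-\frac c2\Big)R''.
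\end{equation}
By a \emph{solution} on a time interval we shall mean a positive function satisfying \eqref{eq:tau} and the following conditions.
\begin{itemize}
\item $R$ is even, nonincreasing in $|u|$, and tends to zero at infinity, locally uniformly in $\tau$.
\item $R$, $R'$, $R''$ and $\partial_\tau R$ are continuous, and $R''$ is Lipschitz in $u$, locally uniformly in $\tau$.
\item $D>0$ and $-2\le c\le1$.
\end{itemize}
By interpolation, $f$ and $c$ also tend to zero at infinity and $c$ is locally H\"older continuous in $(u,\tau)$. We have $m>0$, since $R$ is not concave. If $R$ is a solution, so is $\theta R(\lambda u,\lambda^2\tau)$ for all $\theta,\lambda>0$. Since $\partial_\tau R\ge R''$, comparison with the heat equation gives
\begin{equation}\label{eq:heat}
R(L,\tau')\le2Z(\tau)\qquad\text{for }\tau'\le\tau\le\tau'+L^2 .
\end{equation}

Suppose that $c'(0+,\tau)$ exists for each $\tau$, and put $\kappa=c'(0+,\tau)^2$. We have $\partial_\tau(R-Z)=\frac12D(1-c)^2$. Integrating in time, dividing by $u^2$ and letting $u\to0$, we see that $D$ is locally Lipschitz and
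\begin{equation}\label{eq:ZD}
\dot Z=-\tfrac12D,\qquad \dot D=-\kappa D\quad\text{almost everywhere}.
\end{equation}

On the open set where $c<1$, equation \eqref{eq:tau} is locally uniformly parabolic. Applying the interior Schauder estimates to difference quotients of $R$, and then of $f$, shows that $f$ and $\Delta$ are $C^{2,1}$ there. With
\[
\cL=\partial_\tau-(1-c)\partial_u^2,
\]
we obtain on this set
\begin{equation}\label{eq:Lc}
\cL f=0,\qquad \cL c=\kappa c-c'^2,\qquad \cL(c^2)=2(\kappa c^2-c'^2).
\end{equation}
The last two identities hold at those times at which $\dot D=-\kappa D$.

We say that $c$ \emph{has one lobe} if it is positive and nonincreasing on a bounded interval $[0,u_1)$ and nonpositive on $[u_1,\infty)$. We call a solution \emph{log-concave} if at each time $c$ has one lobe and $\log(c+m)$ is concave on $[0,u_1)$. In this case $c'(0+,\tau)$ exists.

This property passes to a locally uniform limit $c_n\to c$ if $c$ takes a negative value. Indeed, along a subsequence $m_n\to m'\ge m$, so $\log(c+m')$ is concave on the lobe. We may lower $m'$ to $m$, because $x\mapsto\log(e^x-m'+m)$ is concave and increasing.

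\head{Lemma 2.3} Every sequence $T\to0$ has a subsequence along which the solutions of Lemma 2.1 converge locally uniformly. In the time $\tau$, each limit is a log-concave solution on $[0,\infty)$. It satisfies \eqref{eq:apriori}, and $\Delta''\le1/(3t)$ in the sense of distributions.

\pf The functions $R$, $R''$, $R'''$ and $\partial_tR$ are bounded uniformly in $T$. So a subsequence converges locally uniformly with two derivatives in $u$. The limit solves \eqref{eq:flow}, satisfies $|\Delta|\le D$, and inherits the bounds of Lemma 2.2. By \eqref{eq:apriori} it is positive and tends to zero, so $D>0$. It is log-concave by Lemma 2.2 and the remark above. As $c$ has one lobe and $f$ vanishes at $0$ and at infinity, $f\geq 0$ for $u>0$.

It remains to see that $\tau\to\infty$ as $t\to\infty$. Otherwise \eqref{eq:apriori} gives $z>0$ and $M$ with $R(0,t)-R(M,t)\ge z$ for all $t$. Then $D\ge2z/M^2$ for all $t$, so $\tau$ is unbounded after all.\fin

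We call a solution \emph{admissible} on a time interval if at each time $c$ has one lobe, $c'(0+)$ exists, $c<1$ for $u>0$, and
\begin{equation}\label{eq:slope}
c'^2\ge\kappa\,c\,\frac{c+m}{1+m}\qquad\text{for }u>0 .
\end{equation}
This inequality is automatic where $c\le0$. Since $(c+m)/(1+m)\ge c$, it implies
\begin{equation}\label{eq:exp}
c(u)\le e^{-\sqrt\kappa\,u}\qquad\text{for }u\ge0 .
\end{equation}

\head{Lemma 2.4} A log-concave solution on $(0,\infty)$ has $\kappa(\tau_0)>0$ for some $\tau_0>0$. It is admissible on $[\tau_0,\infty)$ for every such $\tau_0$.

\pf If $\kappa$ vanished identically, then $Z$ would become negative by \eqref{eq:ZD}. Where $0<c<1$, the concavity of $\log(c+m)$ gives
\[
c'^2\ge\kappa\Big(\frac{c+m}{1+m}\Big)^2\ge\kappa\,c\,\frac{c+m}{1+m}\ge\kappa c^2,\qquad c''\le\frac{c'^2}{c}.
\]
So we only have to show that $c<1$ for $u>0$ and $\tau\geq\tau_0$. This holds at $\tau_0$, since $c'(0+,\tau_0)<0$. Where $\frac12<c<1$, the inequalities above and \eqref{eq:Lc} give $\partial_\tau c\le(1-c)(2c'^2+\kappa)$. The last factor is locally bounded, so for fixed $u>0$ the function $c$ cannot reach $1$.\fin

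The convexity of \eqref{eq:tau} is expressed by an identity which holds for every solution and every real number $x$:
\begin{equation}\label{eq:convex}
\partial_\tau R-(1-x)R''-x^2\dot Z=\tfrac12D\,(c-x)^2 .
\end{equation}
We call an even $C^{2,1}$ function $W$ a \emph{supersolution} if it tends to zero at infinity, locally uniformly in $\tau$, and
\[
\partial_\tau W-(1-x)W''\ge x^2\,\partial_\tau W(0,\tau)\qquad\text{for all }x\in\R .
\]
This condition is linear in $W$. By \eqref{eq:convex}, sums and mixtures of solutions are supersolutions.

\head{Lemma 2.5} Let $R$ be admissible and let $W$ be a supersolution on $[\tau_0,\infty)$. Put $\delta=W-R$ and $z(\tau)=\delta(0,\tau)$. Suppose that at time $\tau_0$ we have $z>0$ and, for some $\eta>0$,
\[
\delta-zc\ge\eta f\qquad\text{for }u>0 .
\]
Then $z(\tau)>0$ for all $\tau\ge\tau_0$.

\pf Define locally Lipschitz functions $\alpha$ and $h$ by the linear equation
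\[
h=2z-\alpha,\qquad \dot\alpha+\kappa\alpha=\frac{m}{1+m}\,\kappa h,\qquad \alpha(\tau_0)=z(\tau_0).
\]
Put $G=\delta-\alpha c(1-c)-zc^2$. Then
\[
G(0,\tau)=0,\qquad G'(0+,\tau)=\sqrt\kappa\,h,\qquad G(\cdot,\tau_0)=\delta-zc .
\]
Taking $x=c$ in the definition of a supersolution and in \eqref{eq:convex}, we get $\cL\delta\ge c^2\dot z$. With \eqref{eq:Lc}, this gives for almost every $\tau$ and all $u>0$
\begin{align*}
\cL G&\ge(2z-\alpha)(c'^2-\kappa c^2)-(\dot\alpha+\kappa\alpha)\,c(1-c)\\
&=h\Big(c'^2-\kappa\,c\,\frac{c+m}{1+m}\Big).
\end{align*}
We have $h(\tau_0)>0$. Suppose that $h$ has a first zero $\tau_1$. By \eqref{eq:slope}, $\cL(G-\eta f)\ge0$ for almost every $\tau\in[\tau_0,\tau_1]$. The function $G-\eta f$ is nonnegative at $\tau_0$, and it vanishes at $u=0$ and at infinity. Hence it is nonnegative up to time $\tau_1$.

The exceptional times do not affect this step. While the minimum over $u$ is negative, it is attained in a compact subset of $(0,\infty)$ and is locally Lipschitz in $\tau$. Almost everywhere, its derivative equals $\partial_\tau(G-\eta f)$ at a minimum point, which is nonnegative.

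Dividing $G\ge\eta f$ by $u$ and letting $u\to0$, we get $\sqrt\kappa\,h\ge\eta D>0$ at time $\tau_1$. This is a contradiction. So $h$ stays positive. Then $\alpha$ stays positive, and so does $z=(\alpha+h)/2$.\fin

\head{Remark 2.6} The concavity in (A2) holds whenever $-\Delta_0'$ is log-concave on $(0,u_0)$, since the tail integral of a log-concave function is log-concave. For $R_0=e^{-u^2/2}$ we have $-\Delta_0'=u(3-u^2)e^{-u^2/2}$, so (A2) holds. The function $R_0=(1+u^2)^{-\beta/2}$ is a mixture of Gaussians, so it satisfies (A1), and
\[
-\Delta_0'=\beta(\beta+2)\,u\,\big(3-(\beta+1)u^2\big)(1+u^2)^{-\beta/2-3}.
\]
On $(0,u_0)$, the second derivative of its logarithm is at most
\[
-(u_0-u)^{-2}+(\beta+6)(u^2-1)(1+u^2)^{-2}.
\]
The last term is positive only if $u>1$, which forces $\beta<2$. It is then at most $1$, while the first term is below $-1$ because $u_0<\sqrt3$.

\section{The fixed points}

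We call an even, positive $C^2$ solution of \eqref{eq:profile} on $\R$ a \emph{profile}. In this section we also use the letters $f=-\Phi'$ and $c=-\Phi''$ for functions of $y\ge0$, and we put $w=1-c\ge0$ and $\kappa_b=1+b/2$. Equation \eqref{eq:profile} gives $b\Phi(0)=1$ and, where $w>0$,
\begin{equation}\label{eq:w}
w^2=1-b\Phi+yf,\qquad 2ww'=(b+1)f+yc .
\end{equation}
Integrating \eqref{eq:profile}, we get $2f=\int_0^yc^2+y\Phi+(b-1)\int_0^y\Phi$. If $b\ge1$, this keeps $f$ away from zero at infinity, which is impossible for a positive $\Phi$. So profiles can exist only for $b\in(0,1)$.

\head{Lemma 3.1} For each $b$ there is at most one profile. The interval $(0,1]$ is the disjoint union of three nonempty sets $\mathcal N$, $\mathcal S$ and $\mathcal F$ with the following properties.
\begin{itemize}
\item $\mathcal N$ is relatively open and contains $1$. For $b\in\mathcal N$ there is no profile.
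\item $\mathcal S$ is open and contains $(0,\frac1{25})$. For $b\in\mathcal S$ there is a profile, and $\Phi_b=a_by^{-b}(1+O(y^{-2}))$ at infinity, with $a_b>0$.
\item For $b\in\mathcal F$ there is a profile, and $\Phi_b$, $f$, $c$ and $c'$ are $O(e^{-y^2/40})$.
\end{itemize}

\pf By \eqref{eq:w}, the function $\omega=w/y$ must satisfy $\omega(0+)=\sqrt{\kappa_b}$ and
\[
\omega(y)=\Big(\kappa_b-y\int_0^1\big((b+1)(1-s)+s\big)\,s\,\omega(sy)\,ds\Big)^{1/2}.
\]
On a short interval the right side is a contraction near the constant $\sqrt{\kappa_b}$. This gives a unique local solution. It depends continuously on $b\in(0,1]$ and satisfies $w'=\sqrt{\kappa_b}+O(y)$. We continue it by the equation $\Phi''=(1-b\Phi-y\Phi')^{1/2}-1$, which is regular while $w>0$. Let $(0,Y)$ be the maximal interval on which $\Phi>0$ and $w>0$.

On this interval $f>0$. Indeed, at a first zero of $f$ we would have $w<1$, and so $f'=c>0$. By \eqref{eq:w}, $w'>0$ wherever $w\le1$. So $w$ increases until it reaches $1$, if it does, and stays above $1$ afterwards. Since $f\le y$, we also have $2ww'\le y(b+2-w)$, and hence
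\begin{equation}\label{eq:wbound}
w\le b+2\le3 .
\end{equation}
Let $\mathcal N$ be the set of $b$ with $Y<\infty$. For such $b$ we have $\Phi(Y)=0$, and $\Phi'(Y)\ne0$ by uniqueness for the regular equation. So $\mathcal N$ is relatively open. We saw above that $1\in\mathcal N$.

If $Y=\infty$, then $c$ must change sign, since otherwise $\Phi$ would be concave. Beyond the zero of $c$, the function $f$ is decreasing and integrable, and $yf>b\Phi$ by \eqref{eq:w}. So $yf$ and $\Phi$ tend to zero.

The function $H=yf/\Phi$ satisfies $c=-(H-b)\Phi/(1+w)$ and
\begin{equation}\label{eq:H}
yH'=H+H^2-\frac{y^2(H-b)}{1+w}.
\end{equation}
Let $\mathcal S$ be the set of $b$ for which $H(y)<2$ at some $y\in[5,Y)$. This set is relatively open. It contains $(0,\frac1{25})$, because $f\le y$ and $\Phi\ge1/b-y^2/2$. If $H=2$ and $y\ge5$, the right side of \eqref{eq:H} is at most $6-\frac{25}4<0$. So for $b\in\mathcal S$ the function $H$ stays below $2$, and $Y=\infty$. For large $y$ we then have $H>b$ and $y(H-b)'\le6-y^2(H-b)/4$. Hence $H-b=O(y^{-2})$, which gives the asymptotics of $\Phi_b$.

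Since $(0,1]$ is connected, the complement $\mathcal F$ of $\mathcal N\cup\mathcal S$ is nonempty. For $b\in\mathcal F$ we have $Y=\infty$ and $H\ge2$ on $[5,\infty)$, so that $yH'\le H(1+H-y^2/8)$ there. If $1+H<y^2/16$ at some $y\geq5$, then $yH'\le-y^2H/16$ from there on, and $H$ drops below $2$. Thus $H\ge y^2/16-1$ and $\Phi=O(ye^{-y^2/32})$. For large $y$, convexity gives $f(y)\le\Phi(y-1)$. The bounds on $c$ and $c'$ follow from \eqref{eq:w}.\fin

\head{Lemma 3.2} For every profile, $U_b(u,\tau)=\tau^{-b/2}\Phi_b(u/\sqrt\tau)$ is an admissible solution on $(0,\infty)$, with $\kappa=\kappa_b/\tau$.

\pf By \eqref{eq:w} and the estimates just proved, $w'$ is bounded. Only \eqref{eq:slope} on the lobe remains to be checked. Differentiating \eqref{eq:w} gives $ww''=\kappa_bc-w'^2-yw'/2$. So $w''<0$ wherever $w'>\sqrt{\kappa_b}$. As $w'(0+)=\sqrt{\kappa_b}$, we conclude that $w'\le\sqrt{\kappa_b}$. On the lobe this implies
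\[
y\ge\frac{w}{\sqrt{\kappa_b}},\qquad f\ge\frac1{\sqrt{\kappa_b}}\int_0^ycw'=\frac{w(1+c)}{2\sqrt{\kappa_b}} .
\]
We insert these bounds into \eqref{eq:w} and use $m\le b+1$, which is \eqref{eq:wbound}:
\[
\frac{w'}{\sqrt{\kappa_b}}\ge c+\frac{1-c}2\cdot\frac{b+1}{b+2}\ge c+\frac{1-c}2\cdot\frac m{1+m}=\frac12\Big(c+\frac{c+m}{1+m}\Big).
\]
The inequality between the arithmetic and geometric means gives \eqref{eq:slope}.\fin

We now put the comparison principle into the form in which we shall use it. For the moment, $\gamma$ is any element of $\mathcal F$.

\head{Lemma 3.3} For each $\eta\in(0,1)$ there is a constant $C$ with the following property. Let $R$ be admissible on $[1,\infty)$, and suppose that
\begin{equation}\label{eq:eta}
\kappa\ge\eta,\qquad |c'|\le1/\eta,\qquad u_1\le1/\eta\qquad\text{at }\tau=1 .
\end{equation}
Let $U$ be a solution on $[1,\infty)$, or zero. Let $g$ be continuous and nonincreasing on $[0,\infty)$ with limit zero. Suppose that at $\tau=1$
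\[
R-U\le g\ \text{ on }[0,\infty),\qquad |R-U|+|R'-U'|\le g(0)\ \text{ on }[0,1/\eta].
\]
Then for all $\tau\ge1$
\[
R(0,\tau)-U(0,\tau)\le C\tau^{-\gamma/2}\Big(g(0)+\int_0^{\sqrt\tau}u^{\gamma-1}g(u)\,du\Big).
\]

\pf We may assume that $g\ge\eta'f(\cdot,1)$ for some $\eta'>0$. Otherwise we add $\eta'\sup_{v\ge u}f(v,1)$ to $g$ and let $\eta'\to0$ at the end.

By \eqref{eq:exp}, there is an $\eta_1>0$ depending only on $\eta$ such that $1-c\ge2\eta_1u$ on $[0,1/\eta]$ at time $1$. Choose $v_0\ge1$ with $1/(2\eta v_0^2)\le\eta_1$. Let $\mu$ be the measure on $[v_0,\infty)$ with total mass $g(0)$ and with $\mu([v,\infty))=g(v)$ for $v>v_0$. The function
\[
V(u,\tau)=\int v^\gamma\,U_\gamma(u,\tau-1+v^2)\,\mu(dv)
\]
is a supersolution. At $\tau=1$ it equals $\int\Phi_\gamma(u/v)\mu(dv)$, so at this time
\[
V(0)\geq g(0),\qquad V(u)\ge V(0)-\frac{g(0)u^2}{2v_0^2},\qquad V\ge\Phi_\gamma(1)\,g .
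\]
With $e=U-R$, it follows that on $[0,1/\eta]$
\[
V-V(0)c\ge\eta_1g(0)u,\qquad |e-e(0)c|\le(1+1/\eta)g(0)u .
\]
Let $\delta=KV+e$, with $K$ large depending only on $\eta$. At time $1$ we then have $z=\delta(0)>0$ and $\delta-zc\ge g(0)u$ on $[0,1/\eta]$. Beyond $1/\eta$ we have $c\le0$, so $\delta-zc\ge\delta\ge g$. Since $f\le Du$ and $f\le g/\eta'$, Lemma 2.5 applies with $W=U+KV$. As $\tau-1+v^2\ge\max(\tau,v^2)$, it gives
\begin{align*}
R(0,\tau)-U(0,\tau)\le KV(0,\tau)&\le\frac K\gamma\int\min\Big(1,\frac v{\sqrt\tau}\Big)^\gamma\mu(dv)\\
&=K\tau^{-\gamma/2}\int_0^{\sqrt\tau}v^{\gamma-1}\mu([v,\infty))\,dv .
\end{align*}
This is the claimed bound.\fin

\head{Theorem 3.4} The set $\mathcal F$ consists of a single point $\gamma\in(0,1)$, and $\mathcal S=(0,\gamma)$. Thus a profile exists if and only if $0<b\le\gamma$. As $b\uparrow\gamma$, we have $\Phi_b\to\Phi_\gamma$ uniformly and $a_b\to0$.

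\pf Suppose that $\gamma'<\gamma$ both lie in $\mathcal F$. Apply Lemma 3.3 with $R=U_{\gamma'}$, $U=0$ and $g$ a large multiple of $\Phi_{\gamma'}$. We get $\tau^{-\gamma'/2}\le C\tau^{-\gamma/2}$ for all $\tau\ge1$, which is false. So $\mathcal F=\{\gamma\}$. The intervals $(0,\gamma)$ and $(\gamma,1]$ are connected, so they equal $\mathcal S$ and $\mathcal N$.

The profiles depend continuously on $b$ on compact sets. They decrease to zero, so the convergence is uniform. Beyond the lobe, $H>b$ and $y^b\Phi_b$ is decreasing. Hence $\limsup_{b\uparrow\gamma}a_b\le y^\gamma\Phi_\gamma(y)$ for all large $y$, and the right side tends to zero.\fin

\section{A monotone quantity and the decay of $R(0,\tau)$}

We shall integrate \eqref{eq:convex} against a positive solution of the adjoint equation at the short range fixed point. In the next lemma, $w$ and $f$ belong to $\Phi_\gamma$.

\head{Lemma 4.1} The equation
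\begin{equation}\label{eq:adjoint}
\psi''-\Big(\frac{y\psi}{2w}\Big)'+\frac{\gamma\psi}{2w}=0
\end{equation}
has a positive solution on $(0,\infty)$ with $\psi\sim y^{\gamma-1}$ and $\psi'=O(y^{\gamma-2})$ at infinity. As $y\to0$, $\psi$ has a finite limit and $\psi'=O(|\log y|)$.

\pf If we write $\psi'/\psi=(\gamma-1)/y+x$, the equation becomes
\[
x'=\frac{y}{2w}\,x+\frac{\gamma-1}{y^2}-\Big(\frac{\gamma-1}y+x\Big)^2-\frac{yw'}{2w^2}.
\]
On the boundary of the region $|x|\le y^{-2}$, the first term has size at least $1/(6y)$ and the others are $O(y^{-2})$. So for large $y$, solutions cannot leave this region as $y$ decreases. A subsequential limit of the solutions with $x(n)=0$ stays in it for all large $y$. This gives a solution $\psi$ with the stated behavior at infinity. We extend it to $(0,\infty)$ by the linear equation.

Put $Q=y\psi/(2w)-\psi'$, so that $Q'=\gamma\psi/(2w)$. By \eqref{eq:w} we have $2wf''+yf'+(\gamma+1)f=0$, and therefore
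\[
(\psi f'+Qf)'=-\frac{\psi f}{2w}.
\]
Suppose that $\psi$ has a largest zero $y_0>0$. Integrating from $y_0$ to infinity, we get $-\psi'(y_0)f(y_0)>0$. This is impossible, since $\psi'(y_0)\geq0$.

Finally, $w\asymp y$ on $(0,1]$. The equations for $Q$ and $\psi$ give
\[
|Q(y)|\le C+C\int_y^1\frac{\psi(v)}v\,dv,\qquad\text{and then}\qquad \psi(y)\le C+C\int_y^1\psi(v)\,dv .
\]
By Gronwall's lemma $\psi$ is bounded. So $Q$ and $\psi'$ are $O(|\log y|)$.\fin

Let $c_*(u,\tau)=-\Phi_\gamma''(u/\sqrt\tau)$ and $\kappa_*=\kappa_\gamma/\tau$ be the quantities belonging to $U_\gamma$. Put
\[
\Psi(u,\tau)=\tau^{(\gamma-1)/2}\psi(u/\sqrt\tau),\qquad \varphi=\frac{\Psi}{1-c_*}.
\]
Equation \eqref{eq:adjoint} says that $\partial_\tau\varphi+\Psi''=0$. Since $\gamma<1$, we have $0<\Psi\le Cu^{\gamma-1}$. Fix a smooth function $\chi$ with values in $[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $\chi_L(u)=\chi(u/L)$. For a solution $R$ we define
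\[
\Lambda_L(\tau)=\int_0^\infty\chi_L\,\varphi\,(R-Zc_*^2)\,du .
\]

\head{Lemma 4.2} For $0<\tau\le L^2$ we have $\Lambda_L\le CL^\gamma Z$ and
\begin{equation}\label{eq:mono}
\dot\Lambda_L=\frac D2\int_0^\infty\chi_L\,\varphi\,(c-c_*)^2\,du+E_L,
\end{equation}
where
\[
|E_L|\le CL^{\gamma-2}\Big(R(L,\tau)+\frac{\tau}{L^2}Z(\tau)\Big).
\]
If $R$ is a solution on $[0,\infty)$, then $\Lambda_L(0+)=\int_0^\infty\chi_L\,u^{\gamma-1}R(u,0)\,du$.

\pf The first bound holds because $R\le Z$ and $\varphi(1-c_*^2)\le2\Psi$. Let $G=R-Zc_*^2$ and $S=\frac12D(c-c_*)^2$. By \eqref{eq:convex} with $x=c_*$, and by \eqref{eq:Lc} for $U_\gamma$,
\[
\partial_\tau G=(1-c_*)G''+2Z(c_*'^2-\kappa_*c_*^2)+S .
\]
Also $G(0)=0$ and $G'(0+)=2\sqrt{\kappa_*}Z$. Near the origin, $G$ and each term of this equation are $O(u)$, while $\varphi$ and $\partial_\tau\varphi$ are $O(1/u)$. So we may differentiate under the integral and integrate by parts twice. This gives \eqref{eq:mono} with
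\[
E_L=k(\tau)Z+\int G\,(2\Psi'\chi_L'+\Psi\chi_L'')\,du-2Z\int(1-\chi_L)\,\varphi\,(c_*'^2-\kappa_*c_*^2)\,du ,
\]
where
\[
k(\tau)=2\int_0^\infty\varphi\,(c_*'^2-\kappa_*c_*^2)\,du-2\sqrt{\kappa_*}\,\Psi(0+,\tau).
\]
The two integrals in $E_L$ only involve $u\ge L\ge\sqrt\tau$. There $\varphi\le Cu^{\gamma-1}$, $|\Psi'|\le Cu^{\gamma-2}$ and $c_*^2+\tau c_*'^2\le C\tau^2u^{-4}$. So these two terms obey the stated bound.

The number $k(\tau)$ depends neither on $R$ nor on $L$. To compute it, take $R=U_\gamma$ and let $L\to\infty$. Then $S=0$ and the two integrals tend to zero. By self-similarity $\Lambda_L$ depends on $\tau$ only through the cutoff, so $\dot\Lambda_L\to0$ as well. Hence $k(\tau)=0$.

For the last claim, the region $u\le\sqrt\tau$ contributes $O(\tau^{\gamma/2})$, since there $|G|\le Cu/\sqrt\tau$ and $\varphi\le C\tau^{\gamma/2}/u$. On the rest we use dominated convergence, with $\varphi\to u^{\gamma-1}$ and $c_*\to0$.\fin

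We can now prove \eqref{eq:twosided}. Let $I(x)=\int_0^xu^{\gamma-1}R_0(u)\,du$.

\head{Theorem 4.3} Assume (A1) and (A2). Then the flow satisfies $Z(\tau)\asymp\tau^{-\gamma/2}I(\sqrt\tau)$ for $\tau>0$.

\pf Choose $\tau_0$ as in Lemma 2.4. The upper bound is trivial for $\tau\le\tau_0$. For $\tau\ge\tau_0$ we apply Lemma 3.3 to $R(\sqrt{\tau_0}\,u,\tau_0\tau)$, with $U=0$ and with $g$ a large multiple of $R(\sqrt{\tau_0}\,u,\tau_0)$. By \eqref{eq:apriori}, this gives
\[
Z(\tau)\le C\tau^{-\gamma/2}\Big(1+\int_0^{\sqrt\tau}u^{\gamma-1}R_0(u/2)\,du\Big)\le C'\tau^{-\gamma/2}I(\sqrt\tau).
\]

For the lower bound, let $\eta\in(0,1)$ and $L=\sqrt{\tau/\eta}$. We integrate \eqref{eq:mono} over $(0,\tau)$ and drop the nonnegative term. Using \eqref{eq:heat} and then the upper bound, we get
\begin{align*}
I(L)\le\Lambda_L(0+)&\le CL^\gamma Z(\tau)+CL^{\gamma-4}\int_0^\tau sZ(s)\,ds\\
&\le CL^\gamma Z(\tau)+C\eta^{2-\gamma/2}I(L),
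\end{align*}
with $C$ independent of $\eta$ and $\tau$. For a small fixed $\eta$, the last term is at most $\frac12I(L)$. Since $I(L)\ge I(\sqrt\tau)$, the lower bound follows.\fin

\section{Scaling limits and convergence for $\beta<\gamma$}

The first two lemmas of this section apply to all three cases. In case (L) we put $b=\beta$, $a=A$ and $N(\tau)=\tau^{-\beta/2}$. In cases (M) and (S) we put $b=\gamma$ and $a=0$, with $N(\tau)=\tau^{-\gamma/2}\log\tau$ and $N(\tau)=\tau^{-\gamma/2}$ respectively. By Theorem 4.3, $Z\asymp N$ for large $\tau$. Consider the rescaled flow
\[
R^\lambda(u,\tau)=R(\lambda u,\lambda^2\tau)/N(\lambda^2).
\]
As $\lambda\to\infty$, we have $R^\lambda(u,0)\to au^{-b}$ locally uniformly on $(0,\infty)$. In case (S) this holds because $R_0$ is monotone and $I(\infty)<\infty$.

For a constant $M$, let $\cK$ be the set of log-concave solutions on $(0,\infty)$ such that
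\begin{equation}\label{eq:K}
\begin{gathered}
\tau^{b/2}Z\in[M^{-1},M],\qquad \tau^{1+b/2}D\in[M^{-1},M],\qquad \sqrt\tau\,|c'|\le M,\\
|R(u,\tau)-au^{-b}|\le M\tau u^{-b-2}\quad\text{for }u\ge\sqrt\tau .
\end{gathered}
\end{equation}
Convergence of solutions will mean convergence of $R$, $R'$ and $R''$, uniformly in $u\in\R$ and locally uniformly in $\tau>0$. The set $\cK$ is sequentially compact, by the Arzel\`a--Ascoli theorem and interpolation. (Limits are positive because $Z>0$ and $\partial_\tau R\ge R''$.) It is invariant under the scalings
\[
(\mathcal T_\lambda R)(u,\tau)=\lambda^bR(\lambda u,\lambda^2\tau).
\]

\head{Lemma 5.1} If $M$ is large enough, every sequence $\lambda\to\infty$ has a subsequence along which $R^\lambda$ converges to an element of $\cK$.

\pf Since $D$ is nonincreasing and $\dot Z=-D/2$, we have for $K>1$
\[
\frac{2(Z(\tau)-Z(K\tau))}{K\tau}\le D(\tau)\le\frac{4Z(\tau/2)}{\tau}.
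\]
Fixing a large $K$, we find that $D\asymp N/\tau$ for large $\tau$. Next, $t\ge\tau/(2D(\tau/2))$, so Lemma 2.3 gives $c''\le1/(3tD)\le C/\tau$. As $c$ is bounded, this one-sided bound implies $|c'|\le C/\sqrt\tau$.

We have $N(\lambda^2\tau)/N(\lambda^2)\to\tau^{-b/2}$, and \eqref{eq:heat} controls $R^\lambda$ at large $u$. So a subsequence converges to a log-concave solution which satisfies the first line of \eqref{eq:K}.

For the second line, fix $u>0$ and let $l(x)$ be the tangent to $ax^{-b}$ at $x=u$. On the rectangle $[u/2,3u/2]\times[0,u^2]$, \eqref{eq:heat} and the monotonicity of $Z$ give $R^\lambda\le2R^\lambda(0,u^2/4)\le Cu^{-b}$ for large $\lambda$. The coefficient $1-c/2$ in \eqref{eq:tau} lies in $[\frac12,2]$. By the maximum principle, $R^\lambda$ lies between the two functions
\[
l(x)\pm\Big(o(1)+C'u^{-b-2}\big((x-u)^2+4\tau\big)\Big)
\]
on this rectangle, with $C'$ independent of $u$. We put $x=u$ and let $\lambda\to\infty$.\fin

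\head{Lemma 5.2} There is an $\eta>0$ with the following property. Every $R\in\cK$ is admissible on $(0,\infty)$ and has $u_1\le\sqrt\tau/\eta$, and there is a sequence $\lambda_n\to0$ such that each $\mathcal T_{\lambda_n}R$ satisfies \eqref{eq:eta}.

\pf If $u_1(1)$ were unbounded on $\cK$, compactness would give an element with $c(\cdot,1)\ge0$ everywhere, which is impossible. Scaling gives the bound at other times. By \eqref{eq:ZD} and \eqref{eq:K}, $\int_\tau^1\kappa\ge(1+b/2)\log(1/\tau)-C$. So $\tau\kappa(\tau)\ge1$ along a sequence $\tau=\lambda_n^2\to0$. Admissibility follows from Lemma 2.4.\fin

\head{Lemma 5.3} In case (L), every element of $\cK$ equals $U=(a/a_b)U_b$.

\pf By Lemmas 3.1 and 3.2, $U$ is admissible and satisfies \eqref{eq:K} and \eqref{eq:eta} with suitable constants. Let $R\in\cK$. We apply Lemma 3.3 to the pair $\mathcal T_{\lambda_n}R$ and $U$, in both orders, with $g=C(1+u)^{-b-2}$. Undoing the scaling, we get
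\[
|R(0,\tau)-U(0,\tau)|\le C\lambda_n^{\gamma-b}\,\tau^{-\gamma/2}\qquad\text{for }\tau\ge\lambda_n^2 .
\]
Since $b<\gamma$, the functions $R$ and $U$ agree at $u=0$ for all $\tau$.

With $y=u/\sqrt\tau$, we claim that
\[
|U-R|\le C\tau^{-b/2}\min(y,y^{-b-2}),\qquad f\ge C^{-1}\tau^{-(b+1)/2}\min(y,y^{-b-1}).
\]
The first bound follows from \eqref{eq:K}. The second holds for small $y$ because $c\ge1-My$. It holds for large $y$ by \eqref{eq:K}, because $uf(u)\ge R(u)-R(2u)$ beyond the lobe. It holds in between because $f$ first increases and then decreases.

So $U-R+C\sqrt{\tau_0}\,f\ge0$ at time $\tau_0$, with $C$ independent of $\tau_0$. This function vanishes at $u=0$ and at infinity. By \eqref{eq:convex} we have $\cL(U-R)\ge0$, and $\cL f=0$. So the function stays nonnegative for $\tau\ge\tau_0$. Letting $\tau_0\to0$ gives $U\ge R$. Exchanging the roles of $R$ and $U$ gives $R\ge U$.\fin

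\head{Theorem 5.4} Assume (A1), (A2) and (L). Then \eqref{eq:main} holds with $b=\beta$, and $\xi(t)\sim Ct^{1/(4+\beta)}$.

\pf By Lemmas 5.1 and 5.3, every subsequential limit of $R^\lambda$ is a positive multiple of $U_b$. This alone implies that, as $\tau\to\infty$,
\[
\frac{R(\sqrt\tau\,y,\tau)}{\tau D(\tau)}\to\Phi_b(y),\qquad \frac{D(x\tau)}{D(\tau)}\to x^{-1-b/2}\quad(x>0).
\]
The first limit is uniform in $y$, with two derivatives. Since $D$ is nonincreasing, dominated convergence gives
\begin{equation}\label{eq:t}
t=\frac{\tau}{D(\tau)}\int_0^1\frac{D(\tau)}{D(x\tau)}\,dx\sim\frac{2}{4+b}\cdot\frac{\tau}{D(\tau)}.
\end{equation}
As $\xi=\sqrt\tau$, this proves \eqref{eq:main}. The multiple of $U_b$ is always $a/a_b$, so $\tau^{1+b/2}D\to a/a_b$. Now \eqref{eq:t} gives the asymptotics of $\xi$.\fin

\section{Convergence for $\beta\ge\gamma$ and for short range data}

We now have $b=\gamma$ and $a=0$. The tail no longer determines the amplitude of a limit, and the first estimate in the proof of Lemma 5.3 loses its small factor. The monotone quantity of Section 4 makes up for this.

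\head{Lemma 6.1} In cases (M) and (S), every element of $\cK$ is a positive multiple of $U_\gamma$.

\pf We first note that a solution with $c=c_*$ is a multiple of $U_\gamma$. Indeed, integrating twice in $u$ gives $R=\theta(\tau)U_\gamma$, and $\dot Z=-D/2$ then gives $\dot\theta=0$.

Let $R\in\cK$. By \eqref{eq:K}, $|R-Zc_*^2|\le C\tau^{-\gamma/2}\min(y,y^{-\gamma-2})$. So
\[
\Lambda(R,\tau)=\int_0^\infty\varphi\,(R-Zc_*^2)\,du
\]
is bounded, and it is continuous in $R\in\cK$. It satisfies $\Lambda(\mathcal T_\lambda R,\tau)=\Lambda(R,\lambda^2\tau)$. Integrating \eqref{eq:mono} and letting $L\to\infty$, we get
\begin{equation}\label{eq:diss}
\Lambda(R,\tau_2)-\Lambda(R,\tau_1)=\frac12\int_{\tau_1}^{\tau_2}D\int_0^\infty\varphi\,(c-c_*)^2\,du\,d\tau .
\end{equation}
Thus $\Lambda(R,\cdot)$ is nondecreasing and has finite limits at $0$ and at infinity. For any limit of $\mathcal T_\lambda R$ as $\lambda\to0$ or $\lambda\to\infty$, the function $\Lambda$ is constant. By \eqref{eq:diss}, such a limit has $c=c_*$.

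Take $\lambda_n\to0$ from Lemma 5.2. After passing to a subsequence, $\mathcal T_{\lambda_n}R\to\theta U_\gamma$ for some $\theta>0$. We apply Lemma 3.3 to the pair $\mathcal T_{\lambda_n}R$ and $\theta U_\gamma$, in both orders. By the convergence and by \eqref{eq:K}, we may take $g=\min(\epsilon_n,Cu^{-\gamma-2})$ with $\epsilon_n\to0$. Then $g(0)+\int_0^\infty u^{\gamma-1}g\,du\to0$, and so
\[
\sup_{\tau\ge\lambda_n^2}\tau^{\gamma/2}\,|R(0,\tau)-\theta U_\gamma(0,\tau)|\longrightarrow0 .
\]
Hence $R(0,\tau)=\theta U_\gamma(0,\tau)$ for all $\tau$. It follows that the limits of $\mathcal T_\lambda R$ as $\lambda\to\infty$ also equal $\theta U_\gamma$. So $\Lambda(R,\cdot)$ has the same limit at $0$ and at infinity, and \eqref{eq:diss} gives $c=c_*$.\fin

\head{Theorem 6.2} Assume (A1), (A2), and either (M) or (S). Then \eqref{eq:main} holds with $b=\gamma$. In case (M) we have $\xi(t)\asymp(t\log t)^{1/(4+\gamma)}$ for large $t$. In case (S) we have $\xi(t)\sim Ct^{1/(4+\gamma)}$ for some $C\in(0,\infty)$.

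\pf By Lemmas 5.1 and 6.1, every subsequential limit of $R^\lambda$ is a positive multiple of $U_\gamma$. So \eqref{eq:main} and \eqref{eq:t} follow as in Theorem 5.4. In case (M) we have $D\asymp\tau^{-1-\gamma/2}\log\tau$. Hence $t\asymp\xi^{4+\gamma}/\log\xi$, which is the claim.

In case (S) we must show that the multiple does not depend on the subsequence. Suppose that $R^{\lambda_n}\to\theta U_\gamma$. We apply Lemma 3.3 with $\theta U_\gamma$ as the admissible solution and with $U=R^{\lambda_n}$. Since $R^{\lambda_n}>0$, we may take $g=\min(\epsilon_n,\theta\Phi_\gamma)$ with $\epsilon_n\to0$. Letting $\tau\to\infty$ and then $n\to\infty$, we get
\[
\liminf_{\tau\to\infty}\gamma\,\tau^{\gamma/2}Z(\tau)\ge\theta .
\]
But $\theta$ is the limit of $\gamma\tau^{\gamma/2}Z(\tau)$ along $\tau=\lambda_n^2$. So $\theta$ equals this lower limit, whatever the subsequence. Therefore $\tau^{1+\gamma/2}D\to\theta$, and \eqref{eq:t} gives the asymptotics of $\xi$.\fin

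\section{Concluding remarks}

For covariances satisfying (A1) and (A2), the predictions of \cite{Fisher} and \cite{BF} described in the introduction hold for the one-loop flow. The exponent follows the tail of the covariance while $\beta<\gamma$ and freezes at $\beta=\gamma$, where the two kinds of fixed points merge. Theorem 4.3 shows that condition (S) is sharp: $\xi^\gamma R(0,t)$ stays bounded if and only if (S) holds.

In the random coupling model for Burgers turbulence, $D(t)$ is proportional to the kinetic energy. By \eqref{eq:t}, it decays like $t^{-(2+b)/(4+b)}$ in cases (L) and (S). So the energy decay exponent of this model also stops depending on the initial correlations at $\beta=\gamma$.

We used (A2) to obtain admissibility of the flow and of its scaling limits. Lemma 4.2 does not need it. We expect the conclusions to hold for every covariance with the same tail behavior, but we have not proved this. Inequality \eqref{eq:slope} can fail for a sum of two covariances of very different widths, and one would like to show that the flow restores it.

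Finally, our results concern the flow equation for a scalar height. We have not treated the version with several components studied in \cite{BF}, nor the derivation of \eqref{eq:fisher} from a microscopic model.

\end{document}
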